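# Logarithmic Enhancement of Noise-Induced Diffusion in the Quantum Kicked Particle Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum kicked particle driven by a white-noise force of intensity $\nu$ diffuses in momentum. The diffusion coefficient has been predicted to follow $\mathcal D\propto\nu^\alpha$, with $0.35<\alpha<0.38$, down to $\nu=0$. We prove that the asymptotic exponent is $\alpha=1$. For every kick strength and every Diophantine $\hbar/2\pi$, the ratio $\mathcal D/\nu$ is at most a power of $\ln(1/\nu)$. Linear response nevertheless fails: for almost all parameters this ratio lies between $\ln^{4-\epsilon}(1/\nu)$ and $\ln^{6+\epsilon}(1/\nu)$. The proofs assume neither localization nor random phases.

---

Quantum interference stops the chaotic growth of the momentum of a kicked rotator [1,2], and noise restores it. If the noise respects the periodicity of the angle, the restored diffusion is proportional to the noise intensity [3]. Cohen [4] pointed out that matters change when the coordinate is extended and the noise is a uniform force, since arbitrarily small amounts of momentum can then be transferred. For this Quantum Kicked Particle (QKP) he found $\mathcal D\propto\nu^\alpha$, with $\alpha=1/3$ from a heuristic argument and $0.35<\alpha<0.38$ from simulations. He predicted that the latter law holds however weak the noise. Borgonovi and Shepelyansky [5] reported the same exponent in the Anderson model. We know of no later determination of the weak-noise law for the QKP.

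The rigorous weak-noise results of Ref. [6] concern noise that acts locally on a disordered lattice, and take localization as an input. Localization has been proved for weakly kicked rotators [7], and at all couplings for the related nearest-neighbour tangent model [8]. We shall treat the QKP itself, at any kick strength.

The propagator for the $t$-th period is

$$\hat U_t=\exp\Big[-\frac i\hbar(K\cos\hat x-f_t\hat x)\Big]\exp\Big[-\frac{i}{2\hbar}\hat p^2\Big],\tag1$$

where the $f_t$ are independent centred Gaussian variables of variance $\nu\le1$. We study

$$\mathcal D=\lim_{t\to\infty}\frac{\langle\!\langle(p(t)-p(0))^2\rangle\!\rangle}{t}.\tag2$$

The average is over the noise and over initial plane waves with momentum uniform in $[0,2\pi)$. Call $\hbar$ Diophantine if $\mathrm{dist}(r\hbar/2\pi,\mathbb Z)\ge cr^{-\mu}$ for some $c,\mu>0$ and all integers $r\ge1$. Put $\mathcal L=\ln(1/\nu)$. We prove two statements.

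*For every $K$ and every Diophantine $\hbar$ there is a constant $A$ such that, for all sufficiently small $\nu$,*

$$\nu\le\mathcal D\le\nu\,\mathcal L^{A}.\tag3$$

*For almost every $(K,\hbar)$, every $\epsilon>0$ and all sufficiently small $\nu$,*

$$\nu\,\mathcal L^{4-\epsilon}\le\mathcal D\le\nu\,\mathcal L^{6+\epsilon}.\tag4$$

The simulations of Ref. [4] used $K=10$ and $\hbar/2\pi=0.3/(\sqrt5-1)$. This is a quadratic irrational, so (3) applies to those very parameters.

A heuristic picture, which is not used in the proofs, explains the logarithms. The noise makes the quasimomentum wander slowly. This dephases the localized states but does not by itself move the particle, which follows its level adiabatically. Transport takes place at avoided crossings, as in Ref. [9]. Two states $r$ sites apart have relative slope $r$ and a gap of order $e^{-r/\xi}$, where $\xi$ is the localization length. Only crossings with $r\lesssim r_*\sim\xi\mathcal L$ are resolved. Along a given level they are spaced by $r_*^{-2}$, a distance that the noise covers in time $1/(\nu r_*^4)$. Each gives a jump of order $\hbar r_*$, which suggests $\mathcal D\sim\hbar^2\nu r_*^6$.

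The formal treatment begins with an exact expression for $\mathcal D$. We then obtain the upper bounds by constructing a nearly conserved momentum, and the lower bound by showing that no such quantity can be too smooth.

Write $p=\theta+\hbar X$, where $Xe_n=ne_n$ on $\ell^2(\mathbb Z)$. Then $e^{ix}$ is the shift $Se_n=e_{n+1}$. Up to a phase, the noiseless propagator is

$$U=U_\theta=\mathcal K e^{-i\varphi_X},\qquad \mathcal K=e^{-ik(S+S^\dagger)/2},\qquad \varphi_n=n\theta+\tfrac12\hbar n^2,\qquad k=K/\hbar.\tag5$$

It is covariant,

$$S^{-a}U_\theta S^a=e^{-i\varphi_a}U_{\theta+a\hbar}.\tag6$$

Thus translation by $a$ sites acts on the quasienergy $E$ and on $\theta$ by the skew shift $\sigma^a(E,\theta)=(E-\varphi_a,\theta+a\hbar)$. Conjugation by $e^{\pm\kappa X}$ gives, for every $\kappa>0$,

$$|(U^t)_{nn'}|\le e^{|kt|\sinh\kappa-\kappa|n-n'|}.\tag7$$

For an interval $\Lambda$, define $U_\Lambda$ by deleting from $S+S^\dagger$ all hoppings that are not inside $\Lambda$. It is unitary and obeys (7). Its traces, determinants and eigenvalues will refer to the invariant subspace $\ell^2(\Lambda)$. The exponential series gives $|(U-U_\Lambda)_{nn'}|\le C_\kappa e^{-\kappa l}$, where $l$ is the length of the shortest path from $n$ to $n'$ that visits the complement of $\Lambda$. We call these bounds *locality*. Constants $C,c>0$ may depend on $k$ and $\hbar$. Brackets $\langle\cdot\rangle$ denote the average over $\theta$, or over the variables indicated.

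Consider observables $O=\sum_{m,q\in\mathbb Z}O_{mq}e^{i(mx+qp)}$. They are families $O(\theta)$ with $S^{-a}O(\theta)S^a=O(\theta+a\hbar)$, and they form a Hilbert space with norm

$$\|O\|_2^2=\big\langle\|O(\theta)e_0\|^2\big\rangle=\sum|O_{mq}|^2.\tag8$$

This is the quantum version of the Fourier representation of Ref. [10]. The map $\mathcal UO=U^\dagger OU$ is unitary and factorizes as $\mathcal U=\mathcal U_F\mathcal U_K$. The kick $\mathcal U_K$ conserves $q$, and the free motion $\mathcal U_F$ sends $(m,q)$ to $(m,q+m)$. The random force multiplies $O_{mq}$ by $e^{iqf_t}$, whose average is $N=e^{-\nu q^2/2}$.

Put $T=\mathcal UN$ and $J=\mathcal Up-p=K\sin(x+p)$. On observables with $O_{00}=0$ we have $\|T^2\|\le\|N\mathcal U_FN\|\le e^{-\nu/2}$, hence $\|(1-T)^{-1}\|\le C/\nu$. Each momentum increment is $f_t$ plus an evolved copy of $J$. The cross terms vanish because $J_{00}=0$, and the correlation of the copies at lag $r$ is $(J,T^rJ)$. So the limit (2) exists. With $g=(1-T)^{-1}J$ it equals $\nu+2(J,g)-\|J\|_2^2$. Since $\|g-J\|_2=\|Ng\|_2$,

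$$\mathcal D=\nu+\mathcal E(g),\qquad \mathcal E(O)=\|O\|_2^2-\|NO\|_2^2=\sum(1-e^{-\nu q^2})|O_{mq}|^2.\tag9$$

In particular $\mathcal D\ge\nu$.

Following the corrector method [11], let $\chi$ be any observable, not necessarily Hermitian. Let $R=J+\mathcal U\chi-\chi$ be the change of $p+\chi$ in one noiseless period. We may assume $\chi_{00}=0$. Then $g=\chi+(1-T)^{-1}R+\eta$, where $\eta=\mathcal U[N\eta-(1-N)\chi]$. Taking norms and using $1-N\le1-N^2$ gives

$$\mathcal E(\eta)\le2\sqrt{\mathcal E(\eta)\mathcal E(\chi)}+\mathcal E(\chi),$$

so $\mathcal E(\eta)\le6\mathcal E(\chi)$. Also $\mathcal E(\chi)\le\nu\|\partial_\theta\chi\|_2^2$. Therefore

$$\mathcal D\le\nu+C\nu\|\partial_\theta\chi\|_2^2+C\nu^{-2}\|R\|_2^2.\tag{10}$$

Up to constants, this argument needs only $1-|N|\ge c\min(1,\nu q^2)$ and $1-N\le\nu q^2/2$. Both upper bounds therefore hold also when $f_t/\sqrt\nu$ has any fixed symmetric density of unit variance.

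To construct $\chi$ we need two facts about the noiseless system. The first is that *for all $k$ and $\hbar$ there is no ballistic motion on average:*

$$v_t\equiv t^{-2}\sum_n n^2\big\langle|(U^t)_{n0}|^2\big\rangle\longrightarrow0.\tag{11}$$

Let $P=1(X>0)$ and $\mathcal T=PU^{-t}(1-P)U^tP$. The determinant $\det(1-\mathcal T)$ is the probability that no particle of a filled half-line crosses the origin in time $t$ [12]. We bound it by Herman's subharmonicity argument [13].

For $U_\Lambda$ with $\Lambda=[-L,L]$, the determinant equals $|\det PU_\Lambda^tP|^2$. By the Cauchy–Binet formula, $\det PU_\Lambda^tP$ is a Laurent polynomial in $e^{-i\theta}$. Its highest power arises only when every intermediate set of sites is $\{1,\dots,L\}$, and that coefficient has modulus $|\det PU_\Lambda P|^t$. By Jensen's formula, $\langle\ln|\det PU_\Lambda^tP|\rangle\ge t\ln|\det PU_\Lambda P|$.

As $L\to\infty$, $(1-P)U_\Lambda^tP$ converges in Hilbert–Schmidt (HS) norm, so the determinants $\det(1-\mathcal T)$ converge. For $t=1$ the limit is positive, because $P\mathcal KP=(Pe^{-ikS^\dagger/2}P)(Pe^{-ikS/2}P)$ is invertible on the range of $P$. Fatou's lemma now gives

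$$\sum_{r\ge1}\frac1r\langle\mathrm{Tr}\,\mathcal T^r\rangle=-\langle\ln\det(1-\mathcal T)\rangle\le Ct.\tag{12}$$

Next let $V_t=(U^{-t}XU^t-X)/t=(\hbar t)^{-1}\sum_{s<t}\mathcal U^sJ$. It has operator norm at most $|k|$, and $\|V_t\|_2^2=v_t$. By the mean ergodic theorem and covariance, $V_t$ converges strongly on $L^2(d\theta;\ell^2)$ to a bounded Hermitian $V$. Hence $X/t\to0$ and $U^{-t}XU^t/t\to V$ in the strong resolvent sense. Spectral projections then converge strongly at every threshold that is not an eigenvalue of the limit [14].

Define $\mathcal T_y$ like $\mathcal T$, but with $P=1(X>yt)$. For almost every $y<0$ we get $\mathcal T_y\to1(V\le y)$ strongly. Covariance and Fatou's lemma give, for every $r$,

$$\liminf_{t\to\infty}\frac{\langle\mathrm{Tr}\,\mathcal T^r\rangle}t=\liminf_{t\to\infty}\int_{-\infty}^0\big\langle(\mathcal T_y^r)_{00}\big\rangle\,dy\ge\big\langle(e_0,V_-e_0)\big\rangle,$$

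where $V_-$ is the negative part of $V$. Since $\sum1/r$ diverges, (12) forces the right side to vanish. As $\langle(e_0,Ve_0)\rangle=0$, it follows that $V=0$. This proves (11).

The second fact is that a box is an exponentially good barrier away from its own eigenvalues. *Let $\hbar$ be Diophantine, let $\Lambda$ be a box of $2L+1$ sites, and let $\Lambda'\supseteq\Lambda$ be any interval. Let $\Theta$ be the spectral projection of $U_{\Lambda'}$ onto the points farther than $L^{-5}$ from the eigenvalues of $U_\Lambda$. Then for large $L$, all $\theta$, and all $n$ within $L/2$ of the centre of $\Lambda$,*

$$\|\Theta e_n\|\le e^{-cL}.\tag{13}$$

Take a large integer $\ell$ and put $\lambda=e^{1/\ell-iE}$ and $G=(\lambda-U)^{-1}$, so that $\|G\|\le\ell$. Let $\phi_a$ be the function of $X$ that rises linearly from $0$ at $a$ to $1$ at $a+\ell$ and is constant elsewhere. Since $\sum_n|\phi_0(n+m)-\phi_0(n)|^2\le m^2/\ell$, Parseval's identity in $E$ and (11) give

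$$\big\langle\|[G,\phi_0]\|_{\rm HS}^2\big\rangle_{E,\theta}\le\ell^{-1}\sum_te^{-2t/\ell}\,t^2v_t=o(\ell^2).$$

The functions $\gamma_a=(1+\|[G,\phi_a]\|)/\ell=\gamma_0\circ\sigma^a$ are thus continuous and positive on the $(E,\theta)$ torus, with a mean that tends to zero as $\ell\to\infty$.

Let $\psi=Ge_n$ and $a\ge n$, so that $\phi_a\psi=G[\phi_a,U]\psi$. Introduce the weights $\rho_a=\min(1,e^{X-a})$ and $\tilde\rho=\min(1,e^{a+\ell-X})$. With $C$ independent of $\ell$,

$$\|\rho_{a+2\ell}(1-\phi_a)\rho_a^{-1}\|\le e^{-\ell},\qquad \|\tilde\rho^{-1}[\phi_a,U]\rho_a^{-1}\|\le C/\ell,\qquad \|\rho_{a+2\ell}G\tilde\rho\|\le\|[G,\phi_{a+\ell}]\|+2.$$

The second bound follows from (7). For the third, commute $\phi_{a+\ell}$ through $G$ and note that $\rho_{a+2\ell}(1-\phi_{a+\ell})$ and $\phi_{a+\ell}\tilde\rho$ are at most $1/\ell$. Together they give

$$\|\rho_{a+2\ell}\psi\|\le C_0\,\gamma_{a+\ell}\,\|\rho_a\psi\|,\tag{14}$$

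with $C_0$ independent of $\ell$.

Fix $\ell$ so large that $\langle\ln(C_0\gamma_0)\rangle_{E,\theta}<-24$. The map $\sigma^{2\ell}$ is uniquely ergodic [15], so its time averages converge uniformly. Iterating (14), and using reflection for the other direction, we obtain

$$\|1(|X-n|\ge r)\,Ge_n\|\le Ce^{-12r/\ell}\tag{15}$$

uniformly in $E$, $\theta$ and $n$. Apply this with $r=L/4$ to the identity $(G_{\Lambda'}-G)e_n=G_{\Lambda'}(U_{\Lambda'}-U)Ge_n$, and to the same identity for $\Lambda$. By locality, $\|(G_{\Lambda'}-G_\Lambda)e_n\|\le Ce^{-3L/\ell}$.

We also need the size of $Q(\lambda)=\det(\lambda-U_\Lambda)$. Here we follow the equidistribution argument used by Shi and Wen [8] for the tangent model. Weyl's inequality for Diophantine $\hbar$ reads

$$\Big|\sum_{n=1}^Le^{i(r\hbar n^2/2+\beta n)}\Big|\le Cr^CL^{1-c}\qquad(r=1,2,\dots,\ \beta\in\mathbb R).\tag{16}$$

Cutting the two bonds at the ends of $\Lambda$ changes $U^t$ by $O(t)$ in trace norm. Hence, by (6),

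$$\mathrm{Tr}\,U_\Lambda^t=\sum_{a\in\Lambda}e^{-it\varphi_a}(U_{\theta+a\hbar}^t)_{00}+O(t).$$

The function $(U_\theta^t)_{00}$ has derivative at most $|k|t^2$, so its Fourier coefficients have absolute sum at most $Ct^2$. By (16), $|\mathrm{Tr}\,U_\Lambda^t|\le Ct^CL^{1-c}$. The Erdős–Turán inequality [16] then bounds the discrepancy of the eigenphases by $L^{-c}$. Koksma's inequality [16], applied to the logarithm cut off at $L^{-5}$, gives

$$\ln|Q(\lambda)|=(2L+1)\ln|\lambda|+O(L^{1-c}\ln L)\tag{17}$$

for $1\le|\lambda|\le e$ at distance at least $L^{-5}$ from the eigenvalues.

By the Cayley–Hamilton theorem, $Q(U_\Lambda)e_n=0$. Therefore

$$\|Q(U_{\Lambda'})e_n\|=\Big\|\oint_{|\lambda|=e^{1/\ell}}\frac{d\lambda}{2\pi i}\,Q(\lambda)(G_{\Lambda'}-G_\Lambda)e_n\Big\|\le e^{-L/\ell+o(L)}.$$

On the range of $\Theta$, (17) gives $|Q|\ge e^{-o(L)}$. This proves (13).

We can now construct $\chi$. The idea is to cut the momentum axis at a place that depends on the quasienergy, always inside a box that is off resonance. State-dependent cuts were used for oscillator chains in Ref. [17].

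Take $M\le L^C$ adjacent boxes $\Lambda_j$ with centres $a_j=j(2L+1)$, $0\le j<M$. Let $\Lambda'$ be their union and $U'=U_{\Lambda'}$. For $\lambda=e^{-iE}$, let $\delta_j(\lambda,\theta)$ be the distance from $\lambda$ to the eigenvalues of $U_{\Lambda_j}$, and put $\delta=\max_j\delta_j$. Suppose that

$$\delta(\lambda,\theta)\ge2L^{-5}\quad\text{for all }\lambda,\theta.\tag{18}$$

Define the weights $w_j=[\delta_j-L^{-5}]_+\big/\sum_i[\delta_i-L^{-5}]_+$. Eigenvalues move with $\theta$ at speed at most $|\Lambda'|$, so

$$|w_j(\lambda,\theta)-w_j(\lambda',\theta')|\le\frac{4M}{\delta(\lambda,\theta)}\big(|\lambda-\lambda'|+|\Lambda'|\,|\theta-\theta'|\big).\tag{19}$$

With $P_j=1(X>a_j)$, put

$$\tilde P=\sum_jw_j(U')P_j,\qquad Y=\tilde P-P_0=\sum_jw_j(U')(P_j-P_0).$$

Call an operator *small* if its HS norm is $O(e^{-cL})$ uniformly in $\theta$. We claim that $[U,\tilde P]$ is small. Let $\Theta_j$ be the projection in (13) for the box $\Lambda_j$. By locality and (13), both $\Theta_j[U',P_j]$ and $[U',P_j]\Theta_j$ are small. Hence $[U',\tilde P]$ is small.

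In an eigenbasis of $U'$, the entries of $[w_j(U'),P_j]$ are those of $[U',P_j]$ multiplied by divided differences of $w_j$. These are at most $CML^5$, and they vanish unless one of the two eigenvectors is in the range of $\Theta_j$. So $[w_j(U'),P_j]$ is small too. Up to a small error, both the rows and the columns of $Y$ therefore lie in $(0,a_{M-1}]$, at distance at least $L$ from the ends of $\Lambda'$. By locality, $[U-U',Y]$ and $[U-U',P_0]$ are small, and the claim follows.

Set $\chi(\theta)=\hbar\sum_aS^aY(\theta+a\hbar)S^{-a}$. Since $J=\hbar U^\dagger\sum_a[1(X>a),U]$, the residual $R$ is the same sum with $Y$ replaced by $U^\dagger[\tilde P,U]$. Thus

$$\|R\|_2\le\hbar\sum_n\sup_\theta\|[\tilde P,U]e_n\|\le e^{-cL},$$

where locality controls the terms with $|n|>2|\Lambda'|$. In the same way, $\|\partial_\theta\chi\|_2^2\le\hbar^2|\Lambda'|\,\langle\|\partial_\theta Y\|_{\rm HS}^2\rangle$.

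To bound the last quantity, let $(\lambda_i,\psi_i)$ and $(\lambda_l',\psi_l')$ be the eigenpairs of $U'$ on $\Lambda'$ at $\theta$ and at $\theta'$. Between these bases, the change of $w_j(U')$ has entries $[w_j(\lambda_i,\theta)-w_j(\lambda_l',\theta')](\psi_i,\psi_l')$. Moreover,

$$\sum_l|\lambda_i-\lambda_l'|^2|(\psi_i,\psi_l')|^2=\|(U'_{\theta'}-U'_\theta)\psi_i\|^2\le|\Lambda'|^2|\theta-\theta'|^2.$$

With (19) this gives $\|\partial_\theta Y\|_{\rm HS}^2\le64M^4|\Lambda'|^2\sum_i\delta(\lambda_i,\theta)^{-2}$. Take for $L$ the least power of two exceeding a large fixed multiple of $\mathcal L$. Then (10) becomes

$$\mathcal D\le2\nu+C\nu M^7L^3\,\Sigma,\qquad \Sigma=\Big\langle\sum_i\delta(\lambda_i,\theta)^{-2}\Big\rangle.\tag{20}$$

For Diophantine $\hbar$ the argument is finished by taking many boxes. At $\theta=0$ the $2L+1$ eigenvalues of $U_{\Lambda_0}$ leave a point with $\delta_0\ge1/L$. So $\delta_0\ge1/(2L)$ on a rectangle of the $(E,\theta)$ torus with sides $c/L$ and $c/L^2$.

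We have $\delta_j=\delta_0\circ\sigma^{a_j}$. Exponential sums over the points $\sigma^{a_j}(E,\theta)$ are either Weyl sums (16), with $r$ a multiple of $(2L+1)^2$, or geometric sums controlled by the Diophantine condition. By the Erdős–Turán–Koksma inequality [16], these points enter the rectangle, from any starting point, once $M$ is a large enough fixed power of $L$. Then $\delta\ge1/(2L)$ everywhere, (18) holds, and $\Sigma\le4L^2|\Lambda'|$. This proves (3).

For typical $\hbar$, six boxes suffice. Fix $k$ and regard $(E,\theta,\hbar)$ as a point of a three-torus, with $\hbar$ taken modulo $4\pi$. The constants in this step do not depend on $\hbar$. Let $\mathcal N_j(s)$ count the eigenvalues of $U_{\Lambda_j}$ within $s$ of $e^{-iE}$. We claim that

$$\big\langle\mathcal N_0\mathcal N_2\mathcal N_4+\mathcal N_1\mathcal N_3\mathcal N_5\big\rangle_{E,\theta,\hbar}\le C(Ls)^3.\tag{21}$$

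Choose a smooth $F\ge0$ on the unit circle, with $F\ge1$ within $s$ of $1$ and with mean $\bar F\le Cs$. Consider the one-forms

$$\omega_j=\mathrm{Tr}\big[F(e^{iE}U_{\Lambda_j})\,(dE-X\,d\theta-\tfrac12X^2d\hbar)\big].$$

The $t$-th Fourier mode of $F$, for $t\ne0$, contributes a multiple of the exact form $d\,\mathrm{Tr}(e^{iE}U_{\Lambda_j})^t$. By Stokes' theorem, $\int\omega_0\wedge\omega_2\wedge\omega_4$ is unchanged when $F$ is replaced by $\bar F$. The integrand is

$$\sum_{n\in\Lambda_0,\ n'\in\Lambda_2,\ n''\in\Lambda_4}F_{nn}F_{n'n'}F_{n''n''}\ \tfrac12(n'-n)(n''-n)(n''-n').$$

The diagonal elements are nonnegative and sum to at least $\mathcal N_j$ in each box. The last factor lies between $cL^3$ and $CL^3$. The odd boxes are treated identically, and (21) follows.

If (18) fails for some $\hbar$, then $\delta\le4L^{-5}$ on an $(E,\theta)$ rectangle of area $cL^{-11}$. By (21), the set where $\delta\le4L^{-5}$ has volume at most $CL^{-12}$. The values of $\hbar$ that violate (18) thus have measure at most $C/L$.

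To estimate $\Sigma$, let $\mathcal N'(s)$ be the counting function for $U'$. By locality, $U'-\bigoplus_jU_{\Lambda_j}$ is the sum of an operator of rank $C\ln L$ and one of norm at most $L^{-5}$. For $s\ge L^{-5}$ the min-max principle gives $\mathcal N'(s)\le\sum_j\mathcal N_j(2s)+C\ln L$. Furthermore,

$$\#\{i:\delta(\lambda_i,\theta)\le s\}\le\frac Cs\int dE\;\mathcal N'(s)\,1(\delta\le2s).$$

Where $\delta\le2s$, all six $\mathcal N_j(2s)$ are at least one. By (21), the right side has average at most $CL^3s^2\ln L$. Summing over dyadic $s$, the integral of $\Sigma$ over those $\hbar$ that obey (18) is at most $CL^3\ln^2L$.

By Markov's inequality and the Borel–Cantelli lemma, almost every $\hbar$ satisfies both (18) and $\Sigma\le L^3\ln^4L$ for all large $L=2^i$. Almost every $\hbar$ is also Diophantine. Hence (20) gives $\mathcal D\le C\nu\mathcal L^6(\ln\mathcal L)^4$, which proves the upper bound in (4).

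For the lower bound we must show that tunnelling between distant states really occurs. At $\theta=0$ the propagator commutes with the inversion $\mathcal Ie_n=e_{-n}$, and the levels form parity doublets [18]. Their splittings are recorded by

$$Z(t)=\sum_n(U_0^t)_{-n,n},\qquad H_r=\det\big[Z(a+b+1)\big]_{a,b=0}^{r-1}.$$

We first show that *for almost every $(k,\hbar)$ and all large $r$ of the form $2^i+1$,*

$$\ln|H_r|\ge-r^2\ln^3r.\tag{22}$$

Put $z=e^{-i\hbar/2}$, so that $U_0=\mathcal Kz^{X^2}$. The function $H_r$ is entire in $k$, analytic for $|z|<1$ and continuous up to $|z|=1$. Conjugation by $e^{\pm X}$ gives $|Z(t)|\le e^{Ct}$, hence $|H_r|\le e^{Cr^2}$, for $k$ in any fixed disc.

Let $k$ be small, and work with formal power series in $z$. In each parity sector $z^{X^2}$ has the distinct entries $z^{j^2}$, and the leading principal minors of $\mathcal K$ are nonzero. The Newton polygon of the Fredholm determinant then gives eigenvalues

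$$\lambda_j^\pm=c_j^\pm z^{j^2}(1+O(z)),$$

with $j\ge0$ in the even sector and $j\ge1$ in the odd one. Here $c_j^\pm=1+O(k)$ is the ratio of successive leading minors. We have $Z(t)=\sum(\lambda_j^+)^t-\sum(\lambda_j^-)^t$, so the Cauchy–Binet formula gives

$$H_r=\sum\ \pm\prod_a\lambda_a\prod_{a<b}(\lambda_a-\lambda_b)^2,\tag{23}$$

summed over all $r$-element subsets of the eigenvalues. The lowest power of $z$ can come only from the subset with $j\le(r-1)/2$. Its coefficient $h_r(k)$ is $\pm\prod_{j=1}^{(r-1)/2}(c_j^+-c_j^-)^2$ times a product of powers of the $c_j^\pm$.

Let $\mathcal K_j$ be the compression of $\mathcal K$ to $|n|\le j$. By Cramer's rule, $1/c_j^\pm=(\mathcal K_j^{-1})_{jj}\pm(\mathcal K_j^{-1})_{j,-j}$. Each power of $k$ carries one hop, so at order $k^{2j}$ the corner element involves only $S$. It therefore equals the corner element of $e^{ikS/2}$, namely $(ik/2)^{2j}/(2j)!$. The first nonzero Taylor coefficient of $h_r$ thus has modulus

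$$\prod_{j=1}^{(r-1)/2}\big[2^{1-2j}/(2j)!\big]^2\ge e^{-Cr^2\ln r}.$$

Being a Taylor coefficient of $H_r$ in $z$, the function $h_r$ is entire and at most $e^{Cr^2}$ on fixed discs. By Cauchy's inequality it reaches $e^{-Cr^2\ln r}$ somewhere in $|k|\le1$. Cartan's lower bound for analytic functions [19] then gives $\int\ln|h_r|\,dk\ge-Cr^2\ln r$ on any fixed real interval. Jensen's formula in $z$ gives $\langle\ln|H_r|\rangle_\hbar\ge\ln|h_r(k)|$. By Markov's inequality, (22) fails on a set of measure at most $C/\ln^2r$ in any bounded region. This is summable over $r=2^i+1$, which proves (22).

Now fix typical $(k,\hbar)$ and put $\Gamma=\mathcal D/\nu\ge1$. We may assume $\Gamma\le\mathcal L^4$. This time take $\chi=Ng$. It is Hermitian and odd under inversion, because $J$ is. Its residual is $R=(1-N)g$, so $\|R\|_2^2\le\nu\Gamma$ by (9).

We need some regularity of $\chi$. With $\tilde g=\mathcal U_Kg$ we have $\chi-NJ=N\mathcal U_FN\tilde g$ and

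$$\|\tilde g\|_2^2-\|N\mathcal U_FN\tilde g\|_2^2=\mathcal E(g)+\mathcal E(g-J)\le C\nu\Gamma.$$

Since $q^2+(q-m)^2\ge(m^2+q^2)/3$, this implies

$$\sum\big(e^{\nu(m^2+q^2)/3}-1\big)|\chi_{mq}|^2\le C\nu\Gamma.\tag{24}$$

Thus $\chi(\theta)$ is bounded and analytic in $\theta$, and $\sum(m^2+q^2)|\chi_{mq}|^2\le C\Gamma$. The index $m$ acts as the commutator with $X$, and $[X,\mathcal K]$ is bounded. So $\|\partial_\theta\,\mathcal U\chi\|_2$, and hence $\|\partial_\theta R\|_2$, are at most $C\sqrt\Gamma$. The Cauchy–Schwarz inequality applied to (24), and the Sobolev inequality in $\theta$ applied to $R(\theta)e_0$, give

$$B\equiv1+\hbar^{-1}\sum|\chi_{mq}|\le C\sqrt{\Gamma\mathcal L},\qquad \sup_{\theta,n}\|R(\theta)e_n\|\le C\nu^{1/4}\sqrt\Gamma.\tag{25}$$

The operator $\tilde X(\theta)=X+\chi(\theta)/\hbar$ has discrete spectrum. Label its eigenvalues $\mu_j(\theta)$ in increasing order, by continuation from $\chi=0$, so that $|\mu_j-j|\le B$. Covariance gives $\mu_j(\theta)=j+u(\theta+j\hbar)$, with a single periodic Lipschitz function $u=\mu_0$. Let $d\le2B+3$ be the number of eigenvalues of $\tilde X(0)$ in $[-1,1]$. We shall show that a large $d$ makes $\Gamma$ large, and then that (22) makes $d$ large.

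Let $\pi_j$ be the eigenprojection of $\mu_j$ divided by its rank, so that $\sum_j\pi_j=1$. Write $\chi'=\partial_\theta\chi$. For almost every $\theta$, first-order perturbation theory gives $\hbar u'=\mathrm{Tr}\,\pi_0\chi'$. By covariance,

$$\hbar^2\langle u'^2\rangle\le\sum_n\big\langle(e_n,\chi'\pi_0\chi'e_n)\big\rangle=\sum_n\big\langle(e_0,\chi'\pi_{-n}\chi'e_0)\big\rangle=\|\chi'\|_2^2\le C\Gamma.$$

On the other hand, $|u(j\hbar)+j|\le1$ for $d$ different integers $j$. The points $j\hbar$ divide the circle into $d$ arcs, at least half of which have length at most $4\pi/d$. For almost every $\hbar$ the Diophantine condition holds with $\mu=1+\epsilon$. The labels at the two ends of such an arc then differ by at least $cd^{1-\epsilon}$. For large $d$, each of these arcs contributes at least $cd^{3-2\epsilon}$ to $\int u'^2d\theta$. Hence

$$\Gamma\ge c\,d^{\,4-2\epsilon}.\tag{26}$$

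It remains to bound $d$ from below. Set $\theta=0$, where $\tilde X$ anticommutes with $\mathcal I$. As in the McKean–Singer index argument [20], only the eigenvalues of $\tilde X$ near zero can then contribute to $Z(t)$. Take $1\le t\le\mathcal L^4$ and $y=\nu^{-1/8}$, and let $\simeq$ denote equality up to $O(\nu^{1/8}\mathcal L^C)$. Define

$$Z_y(t)=\mathrm{Tr}\Big[\mathcal IU^t\frac{y^2}{y^2+\tilde X^2}\Big].$$

First, $Z_y(t)\simeq Z(t)$. If $\tilde X$ is replaced by $X$, the difference is $O(t^3/y^2)$ by (7). To restore $\chi$, write the weight as $\frac y{2i}[(\tilde X-iy)^{-1}-(\tilde X+iy)^{-1}]$ and expand each resolvent to first order. The first-order term contributes at most

$$\frac{C}{y}\sum_{n,l}|(U^t)_{-n,\,l-n}|\,|(e_{l-n},\chi e_n)|\le\frac{CtB}y,$$

by (7) and the definition of $B$. The remainder contributes at most $CB^2/y$, because $\|(X\pm iy)^{-1}\|_{\rm HS}^2\le C/y$.

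Second, let $\psi$ be a normalized eigenvector of $\tilde X$ with eigenvalue $\mu_j$. Then $\|(X-\mu_j)U^s\psi\|\le B+|k|s$, so $U^s\psi$ has $\ell^1$ norm at most $C(B+s)$. Since $[\tilde X,U]=UR/\hbar$, (25) gives

$$\|[\tilde X,U^t]\psi\|\le\nu^{1/4}\mathcal L^C.\tag{27}$$

The vector $\mathcal I\psi$ has eigenvalue $-\mu_j$. Hence $2|\mu_j|\,|(\psi,\mathcal IU^t\psi)|$ obeys the same bound.

The interval $[1/2,1]$ contains a gap of length at least $1/(2d+2)$ that is free of the values $|\mu_j|$. Let $\Pi$ be the projection onto the eigenvectors with $|\mu_j|$ below this gap. Its rank is at most $d$. The other eigenvectors contribute at most $y\nu^{1/4}\mathcal L^C$ to $Z_y(t)$, so $Z(t)\simeq\mathrm{Tr}\,\mathcal IU^t\Pi$. The gap and (27) also give $\|(1-\Pi)U\Pi\|\le\nu^{1/4}\mathcal L^C$. Therefore

$$Z(t)\simeq\mathrm{Tr}\,\mathcal I(\Pi U\Pi)^t.\tag{28}$$

By the Cayley–Hamilton theorem, the right side obeys a linear recurrence of order at most $d$. Its Hankel matrices thus have rank at most $d$.

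Choose the least $r=2^i+1\ge2d$ beyond the threshold of (22). For small $\nu$ we have $2r\le\mathcal L^4$. By (28), at least half of the singular values of the matrix defining $H_r$ are below $\nu^{1/9}$. The rest are at most $Cr^2$, since $|Z(t)|\le Ct$. Thus

$$\ln|H_r|\le-\frac{r\mathcal L}{18}+Cr\ln r.$$

Comparison with (22) gives $\mathcal L\le Cr\ln^3r$. For small $\nu$ this forces $d\ge c\mathcal L/(\ln\mathcal L)^3$. Inserting this in (26), and recalling that $\epsilon$ is arbitrary, proves the lower bound in (4).

Cohen's conclusion that transport in the QKP is non-perturbative is thus correct for almost all parameters, since $\mathcal D/\nu$ diverges as $\nu\to0$. The divergence is logarithmic, however, and a fractional power can describe only a crossover. A law $\nu\ln^6(\nu_0/\nu)$ has the local exponent $1-6/\ln(\nu_0/\nu)$, which equals $0.36$ about four decades below $\nu_0$ and approaches $1$ very slowly. This may account for the exponent found in Ref. [4]. In a cold-atom realization with a weak random uniform force, the signature of (4) would be a slow upward drift of the fitted exponent as the noise is reduced.

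Three questions remain open. The constants in our bounds are not explicit, so we do not locate the crossover. The lower bound in (4) holds almost everywhere and is not established at any specified parameter value. Finally, the exact power of the logarithm is confined only to the interval between 4 and 6. We expect the value 6, because our lower bound uses only the crossings at inversion-symmetric quasimomenta, but we have not proved this.

---

1. G. Casati, B. V. Chirikov, F. M. Izrailev and J. Ford, Lecture Notes in Physics **93**, 334 (1979).
2. S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).
3. E. Ott, T. M. Antonsen Jr. and J. D. Hanson, Phys. Rev. Lett. **53**, 2187 (1984).
4. D. Cohen, arXiv:chao-dyn/9909016; Phys. Rev. A **44**, 2292 (1991).
5. F. Borgonovi and D. L. Shepelyansky, Physica D **109**, 24 (1997).
6. J. Schenker, arXiv:1406.4932; J. Fröhlich and J. Schenker, arXiv:1506.01921.
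7. J. Bourgain, Ann. of Math. **156**, 249 (2002).
8. Y. Shi and L. Wen, arXiv:2611.18320. That work also excludes double resonances by eigenvalue transversality, an idea related to (21).
9. M. Wilkinson, J. Phys. A **21**, 4021 (1988).
10. A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980).
11. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
12. L. S. Levitov and G. B. Lesovik, JETP Lett. **58**, 230 (1993).
13. M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
14. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorems VIII.24 and VIII.25.
15. H. Furstenberg, Amer. J. Math. **83**, 573 (1961).
16. L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.
17. W. De Roeck and F. Huveneers, Commun. Pure Appl. Math. **68**, 1532 (2015); A. Bols and W. De Roeck, arXiv:1612.04731.
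18. B. V. Chirikov and D. L. Shepelyansky, Phys. Rev. Lett. **74**, 518 (1995); J. Hébraud *et al.*, arXiv:2603.01707.
19. B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996), Lecture 11. We use the following consequence. If $k_0\ge1$, $h$ is entire, $|h|\le e^{b}$ for $|k|\le20k_0$, and $\max_{|k|\le1}|h|\ge e^{-b}$, then $\int_{-k_0}^{k_0}\big|\ln|h|\big|\,dk\le C(k_0)\,b$.
20. H. P. McKean and I. M. Singer, J. Differential Geom. **1**, 43 (1967).
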